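\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\tr}{\mathrm{tr}}
\newcommand*{\ran}{\operatorname{ran}}
\newcommand*{\re}{\operatorname{Re}}
\newcommand*{\im}{\operatorname{Im}}
\newcommand*{\ket}[1]{| #1 \rangle}
\newcommand*{\bra}[1]{\langle #1 |}
\newcommand*{\ci}{\mathrm{i}}
\newcommand*{\di}{\mathrm{d}}
\newcommand*{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\allowdisplaybreaks

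\begin{document}

\title{\LARGE Multivariate Trace Inequalities with Optimal Remainder Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We strengthen the multivariate Golden-Thompson and Araki-Lieb-Thirring inequalities of Sutter, Berta and Tomamichel by an explicit remainder term. It quantifies how much a measurement reveals about the rotation parameter in these inequalities. For the Schatten $p$-(quasi-)norm its prefactor is $1/\max\{p,2\}$, which is optimal for every $0<p<\infty$ and every number $n\geq2$ of matrices. For $n\geq 3$ the new bound is asymptotically attained for arbitrary prescribed norms and measurement statistics. As a consequence we determine all cases of equality, including those of Lieb's triple matrix inequality, which answers a question of Hiai. We also show that the distribution of the rotation parameter is unique, and we sharpen the measured recoverability bound for the quantum relative entropy. The proofs combine Hirschman's theorem with weights built from scalar outer functions.
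\end{abstract}

\section{Introduction}

The \emph{Golden-Thompson (GT) inequality}~\cite{golden,thompson} and the \emph{Araki-Lieb-Thirring (ALT) inequality}~\cite{LT,araki} control the effect of non-commutativity on traces involving two matrices. Lieb~\cite{lieb} found a version of the former for three matrices, and Sutter, Berta and Tomamichel~\cite{SBT} extended both to any number. To state their result, let $A_k=\exp(H_k)$, $k=1,\dots,n$, be positive definite $d\times d$ matrices, write $|L|=\sqrt{L^\dagger L}$, and put
\begin{align}\label{eq_def}
G(z):=A_1^zA_2^z\cdots A_n^z\,,\qquad Y_r:=|G(r)|^{\frac1r}\quad\text{for } r\in(0,1)\,,\qquad Y_0:=\exp\Big(\sum_{k=1}^nH_k\Big)\,.
\end{align}
Then, for $p\geq1$ and $r\in[0,1)$,
\begin{align}\label{eq_SBT}
\log\norm{Y_r}_p\leq\int\di t\,\beta_r(t)\log\norm{G(1+\ci t)}_p\,,
\end{align}
where $\norm{L}_p=(\tr|L|^p)^{1/p}$, all integrals over $t$ extend over $\R$, and the probability densities are
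\begin{align}
\beta_r(t):=\frac{\sin(\pi r)}{2r(\cosh(\pi t)+\cos(\pi r))}\,,\qquad \beta_0(t):=\frac{\pi}{2(\cosh(\pi t)+1)}\,.
\end{align}
The case $r=0$ is the multivariate GT inequality, and $r>0$ gives the multivariate ALT inequality. Hiai, K\"onig and Tomamichel~\cite{HKT} turned~\eqref{eq_SBT} into a log-majorization, which covers all $p>0$ and all unitarily invariant norms. Further extensions concern other symmetric forms~\cite{huang} and von Neumann algebras~\cite{JL}. These works enlarge the scope of~\eqref{eq_SBT}, but for a given Schatten norm they leave its right-hand side unchanged.

In this work we lower that right-hand side. Consider the quantum states
\begin{align}\label{eq_tau}
\tau_t:=\frac{|G(1+\ci t)|^p}{\tr\,|G(1+\ci t)|^p}\,,\qquad t\in\R\,.
\end{align}
Let $\{M_x\}_{x\in\cX}$ be a \emph{measurement}, i.e., a finite family of non-zero positive semi-definite matrices that sum to $\id$, and let $P_t(x):=\tr\,M_x\tau_t$. Define
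\begin{align}\label{eq_U}
U_r(P):=-\log\sum_{x\in\cX}\exp\int\di t\,\beta_r(t)\log P_t(x)=\min_Q\int\di t\,\beta_r(t)\,D(Q\|P_t)\,,
\end{align}
where $D$ is the relative entropy and the minimum is over probability distributions on $\cX$. This quantity is known as the \emph{umlaut information}~\cite{umlaut} between $t$ and the outcome $x$. It is non-negative and vanishes only if $P_t$ does not depend on $t$. We show that, for all $0<p<\infty$, all $r\in[0,1)$ and every measurement,
\begin{align}\label{eq_intro}
\log\norm{Y_r}_p\leq\int\di t\,\beta_r(t)\log\norm{G(1+\ci t)}_p-\frac{U_r(P)}{\max\{p,2\}}\,.
\end{align}
The precise statement is Theorem~\ref{thm_main}. The trivial measurement gives back~\eqref{eq_SBT}. The remainder is computed from the matrices $G(1+\ci t)$ alone and requires no knowledge of $Y_r$. It is new to our knowledge even for $n=2$, where the norm of $G(1+\ci t)$ is constant but the state $\tau_t$ in general is not.

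Inequality~\eqref{eq_intro} is optimal in a strong sense. The prefactor cannot be increased for any $p$, $r$ and $n\geq2$. For $n\geq3$ one can prescribe both the norms $\norm{G(1+\ci t)}_p$ and the statistics $P_t$ and still come arbitrarily close to equality (Theorem~\ref{thm_opt}). Moreover, the measurement cannot be omitted: the corresponding statements with quantum relative entropies fail for every positive prefactor.

For a suitable measurement,~\eqref{eq_intro} is strictly stronger than~\eqref{eq_SBT} whenever the latter is not an equality, and this allows us to find the equality cases. For $n=2$ equality means that the matrices commute~\cite{hiai94,hiai24}. Hiai~\cite[Section~4]{hiai24} raised the problem for $n\geq3$, gave an equality case in which no two matrices commute, and remarked that even conjecturing the answer seems difficult. We prove that equality holds precisely for limits of tuples that collapse to a single matrix by splitting and merging commuting neighbors (Theorem~\ref{thm_eq}). For three matrices we give an explicit parametrization. We also settle the question from~\cite[Appendix~A]{SBT} of whether other distributions can replace $\beta_r$: for $n\geq3$ none can (Theorem~\ref{thm_unique}).

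As an application, we improve the recoverability bound of~\cite{SBT} by moving the average over the rotated Petz maps out of the relative entropy (Theorem~\ref{thm_rec}).

Section~\ref{sec_method} presents the method and proves~\eqref{eq_intro}. Section~\ref{sec_opt} treats optimality, Section~\ref{sec_eq} the equality cases, and Section~\ref{sec_app} the entropy inequality.

\section{Remainder terms via weighted interpolation}\label{sec_method}

The proof of~\eqref{eq_SBT} applies Hirschman's theorem to $G$. We first multiply $G$ by a holomorphic function that equals $\id$ at the point $r$, is contractive on the imaginary axis, and reweights the measurement outcomes on the line $\re z=1$. Scalar functions with a prescribed boundary modulus are classical from Szeg\H{o}'s extremal problem. The idea of testing against an additional matrix, there independent of $t$, appears in the proof of~\cite[Theorem~4.1]{SBT}.

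\subsection{The weighted interpolation method}

Let $S:=\{z\in\C:0\leq\re z\leq1\}$. We use Hirschman's theorem~\cite{hirschman} in the following form. If $g$ is entire and bounded on $S$, and $|g(\ci t)|\leq1$ for all $t\in\R$, then
\begin{align}\label{eq_hirschman}
\log|g(r)|\leq r\int\di t\,\beta_r(t)\log|g(1+\ci t)|\qquad\text{for } r\in(0,1)\,.
\end{align}
Since $r\beta_r$ is the Poisson kernel of $S$ for the line $\re z=1$, we also have
\begin{align}\label{eq_FT}
\int\di t\,\beta_r(t)\,e^{\ci at}=\frac{\sinh(ra)}{r\sinh a}\,,\qquad\int\di t\,\beta_0(t)\,e^{\ci at}=\frac{a}{\sinh a}\,.
\end{align}
As $r\searrow0$ we have $\beta_r\to\beta_0$ in $L^1(\R)$. Furthermore $Y_r\to Y_0$, because $|G(r)|^2=\id+2r\sum_kH_k+O(r^2)$.

A \emph{real trigonometric polynomial} is a finite sum $u(t)=\sum_{a}c_ae^{\ci at}$ with $a\in\R$ and $c_{-a}=\bar c_a$. By periodization and Fej\'er's theorem, every bounded continuous real function is the pointwise limit of a uniformly bounded sequence of such sums. To $u$ we associate the entire function
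\begin{align}\label{eq_h}
h_u(z):=c_0z+\sum_{a\neq0}c_a\frac{e^{az}}{\sinh a}\,,\qquad\text{so that}\quad\re h_u(\theta+\ci t)=c_0\theta+\sum_{a\neq0}c_ae^{\ci at}\frac{\sinh(a\theta)}{\sinh a}\,.
\end{align}
Together with~\eqref{eq_FT} this gives
\begin{align}\label{eq_hprop}
\re h_u(\ci t)=0\,,\quad\re h_u(1+\ci t)=u(t)\,,\quad\re h_u(r)=r\!\int\!\di t\,\beta_r(t)u(t)\,,\quad h_u'(0)=\!\int\!\di t\,\beta_0(t)u(t)\,.
\end{align}

\begin{lemma}\label{lem_F}
Let $r\in[0,1)$, let $\{M_x\}$ be a measurement, and let $u_x$ be real trigonometric polynomials with $r\int\di t\,\beta_r(t)u_x(t)=0$. Then $F(z):=\sum_x\exp\big(h_{u_x}(z)-h_{u_x}(r)\big)M_x$ is entire and bounded on $S$, and
\begin{align}
F(r)=\id\,,\qquad\norm{F(\ci t)}_\infty\leq1\,,\qquad F(1+\ci t)F(1+\ci t)^\dagger\leq\sum_xe^{2u_x(t)}M_x\,.
\end{align}
\end{lemma}

\begin{proof}
For $F=\sum_xf_xM_x$ with scalars $f_x$ we have
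\begin{align}
\sum_x|f_x|^2M_x-FF^\dagger=\sum_x(F-f_x\id)M_x(F-f_x\id)^\dagger\geq0\,.
\end{align}
The claims follow from~\eqref{eq_hprop}, since $h_{u_x}(r)$ is purely imaginary.
\end{proof}

Let $s_1(L)\geq s_2(L)\geq\dots$ denote the singular values of $L$. The next statement is a weighted version of the log-majorization of~\cite{HKT}.

\begin{proposition}\label{prop_weighted}
Let $r\in[0,1)$, let $\{M_x\}$ be a measurement, and let $u_x:\R\to\R$ be bounded and continuous with $\int\di t\,\beta_r(t)u_x(t)=0$. Put $\omega_t:=\sum_xe^{2u_x(t)}M_x$. Then, for $1\leq m\leq d$,
\begin{align}\label{eq_maj}
\sum_{j=1}^m\log s_j(Y_r)\leq\int\di t\,\beta_r(t)\sum_{j=1}^m\log s_j\big(G(1+\ci t)\,\omega_t^{1/2}\big)\,.
\end{align}
Consequently, for all $p>0$,
\begin{align}\label{eq_weighted}
\log\norm{Y_r}_p\leq\int\di t\,\beta_r(t)\log\big\|G(1+\ci t)\,\omega_t^{1/2}\big\|_p\,.
\end{align}
\end{proposition}

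\begin{proof}
Suppose first that $r>0$ and that the $u_x$ are trigonometric polynomials. For isometries $V,W:\C^m\to\C^d$ and any matrix $L$ we have $|\det V^\dagger LW|\leq\prod_{j\leq m}s_j(L)$. Choose $V$ and $W$ such that equality holds for $L=G(r)$, take $F$ from Lemma~\ref{lem_F}, and let
\begin{align}
g(z):=\det\big(V^\dagger G(z)F(z)W\big)\,.
\end{align}
This function is entire and bounded on $S$, and $|g(r)|=\prod_{j\leq m}s_j(Y_r)^r$. As $G(\ci t)$ is unitary, $|g(\ci t)|\leq1$. At $z=1+\ci t$ we have $GFF^\dagger G^\dagger\leq G\omega_tG^\dagger$, hence $s_j(GF)\leq s_j(G\omega_t^{1/2})$ for all $j$. Thus~\eqref{eq_hirschman} yields~\eqref{eq_maj}.

For general $u_x$, approximate pointwise and boundedly by trigonometric polynomials and subtract their means, which tend to zero. All singular values involved stay in a compact subset of $(0,\infty)$, so dominated convergence applies. For $r=0$, apply the result for $r'>0$ to the functions $u_x-\int\di t\,\beta_{r'}(t)u_x(t)$ and let $r'\searrow0$.

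Finally, the function $y\mapsto\log\sum_je^{py_j}$ is symmetric, increasing and convex, and hence monotone under weak majorization~\cite[Section~II.3]{bhatia}. Applying it to~\eqref{eq_maj} and using Jensen's inequality gives~\eqref{eq_weighted}.
\end{proof}

\subsection{Illustrative example: the Golden-Thompson inequality}

Take $p=2$ and $r=0$, substitute $H_k\leftarrow\frac12H_k$, and measure in an orthonormal basis $\{e_x\}$. Put $X_t:=|\prod_k\exp(\frac{1+\ci t}2H_k)|^2$ and $g_x:=\exp\int\di t\,\beta_0(t)\log e_x^\dagger X_te_x$. The choice $e^{2u_x(t)}=g_x/e_x^\dagger X_te_x$ makes $\tr\,\omega_tX_t=\sum_xg_x$ independent of $t$, and~\eqref{eq_weighted} becomes
\begin{align}\label{eq_GT}
\tr\exp\Big(\sum_{k=1}^nH_k\Big)\leq\sum_x\exp\int\di t\,\beta_0(t)\log e_x^\dagger X_te_x\,.
\end{align}
In~\eqref{eq_SBT} the sum over $x$ stands inside the logarithm, which gives a larger value by H\"older's inequality.

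The gain can be substantial. For the Pauli matrices $H_1=\eps\sigma_X$ and $H_2=\eps\sigma_Z$, the logarithms of the two sides of the GT inequality differ by
\begin{align}
2\log\cosh\eps-\log\cosh(\sqrt2\,\eps)=\tfrac16\eps^4+O(\eps^6)\,.
\end{align}
Measuring $\sigma_Y$ gives $P_t(\pm)=\frac12\big(1\pm\frac{\tanh\eps}{\cosh\eps}\sin(\eps t)\big)$. Since $\beta_0$ is even with variance $\frac13$, we find $U_0(P)=\frac16\eps^4+O(\eps^6)$. So~\eqref{eq_GT} accounts for the entire gap to leading order.

\subsection{Extracting weights from Schatten quasi-norms}

For general $p$ we need to separate the weight from the norm. We abbreviate $\bar p:=\max\{p,2\}$.

\begin{lemma}\label{lem_extract}
Let $0<p<\infty$, $L\neq0$ and $\tau=|L|^p/\tr|L|^p$. For a measurement $\{M_x\}$ and numbers $w_x>0$, let $\omega=\sum_xw_xM_x$. Then
\begin{align}
\big\|L\omega^{1/2}\big\|_p\leq\norm{L}_p\Big(\sum_xw_x^{\bar p/2}\,\tr\,M_x\tau\Big)^{1/\bar p}\,.
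\end{align}
\end{lemma}

\begin{proof}
For $p<2$ we use H\"older's inequality, which holds for all positive exponents (compare the reverse ALT inequality in~\cite{IRS}). It gives
\begin{align}
\big\|L\omega^{1/2}\big\|_p\leq\big\||L|^{1-\frac p2}\big\|_{\frac{2p}{2-p}}\big\||L|^{\frac p2}\omega^{1/2}\big\|_2=\norm{L}_p(\tr\,\omega\tau)^{1/2}\,.
\end{align}
For $p\geq2$ write $\omega=W^\dagger\Omega W$, with the isometry $W=\sum_x\ket x\otimes M_x^{1/2}$ and $\Omega=\sum_xw_x\ket x\!\bra x\otimes\id$. The Lieb-Thirring inequality~\cite{LT} states that $\tr(B^{1/2}AB^{1/2})^q\leq\tr\,B^qA^q$ for $A,B\geq0$ and $q\geq1$. Hence
\begin{align}
\big\|L\omega^{1/2}\big\|_p^p=\tr\big(\Omega^{1/2}W|L|^2W^\dagger\Omega^{1/2}\big)^{\frac p2}\leq\tr\,\Omega^{\frac p2}W|L|^pW^\dagger=\sum_xw_x^{p/2}\,\tr\,M_x|L|^p\,,
\end{align}
as claimed.
\end{proof}

\subsection{Main result and proof}

Denote the gap in~\eqref{eq_SBT} by
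\begin{align}
\delta_{p,r}:=\int\di t\,\beta_r(t)\log\norm{G(1+\ci t)}_p-\log\norm{Y_r}_p\,.
\end{align}

\begin{theorem}\label{thm_main}
Let $0<p<\infty$, $r\in[0,1)$, and let $A_1,\dots,A_n$ be positive definite. For every measurement $\{M_x\}$, with $P_t(x)=\tr\,M_x\tau_t$ and $\tau_t$ as in~\eqref{eq_tau}, we have
\begin{align}\label{eq_main}
\delta_{p,r}\geq\frac{U_r(P)}{\max\{p,2\}}\,.
\end{align}
\end{theorem}

\begin{proof}
The states $\tau_t$ are continuous in $t$ and uniformly positive definite, so $\log P_t(x)$ is bounded and continuous. Let $\gamma_x:=\exp\int\di t\,\beta_r(t)\log P_t(x)$ and
\begin{align}
u_x(t):=\frac1{\bar p}\log\frac{\gamma_x}{P_t(x)}\,.
\end{align}
These functions have mean zero under $\beta_r$. Lemma~\ref{lem_extract} with $w_x=e^{2u_x(t)}$ gives, for every $t$,
\begin{align}
\big\|G(1+\ci t)\,\omega_t^{1/2}\big\|_p\leq\norm{G(1+\ci t)}_p\Big(\sum_x\gamma_x\Big)^{1/\bar p}=\norm{G(1+\ci t)}_p\,e^{-U_r(P)/\bar p}\,.
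\end{align}
Inserting this into~\eqref{eq_weighted} completes the proof.
\end{proof}

We add three remarks. First,~\eqref{eq_main} can be written as
\begin{align}\label{eq_hom}
\norm{Y_r}_p^p\leq\Big(\sum_xe^{\int\di t\,\beta_r(t)\log\tr\,M_x|G(1+\ci t)|^p}\Big)^{p/\bar p}\Big(e^{\int\di t\,\beta_r(t)\log\tr\,|G(1+\ci t)|^p}\Big)^{1-p/\bar p}\,,
\end{align}
where the second factor is absent for $p\geq2$. In this form the inequality extends, for $r>0$, to positive semi-definite matrices with the convention $0^z=0$. To see this, replace $A_k$ by $A_k+\eps\,\id$ and let $\eps\searrow0$, using Fatou's lemma for integrands bounded from above.

Second, the two expressions in~\eqref{eq_U} agree because $\int\di t\,\beta_r(t)D(Q\|P_t)=D(Q\|Q^*)+U_r(P)$, where $Q^*(x)=\gamma_x/\sum_y\gamma_y$. Pinsker's inequality therefore shows that $\delta_{p,r}$ is at least $\frac1{2\bar p}$ times the variance of $\tr\,O\tau_t$ under $\beta_r$, for every Hermitian $O$ with $\norm{O}_\infty\leq1$.

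Third, $\delta_{p,r}$ is additive under tensor products. One may thus also measure $\tau_t^{\otimes m}$ collectively and divide the resulting remainder by $m$.

\section{Optimality of the remainder term}\label{sec_opt}

Call a real function \emph{almost periodic} if it is a uniform limit of real trigonometric polynomials. For any positive definite matrices and any measurement, $\log\norm{G(1+\ci t)}_p$ and $\log P_t(x)$ are almost periodic, being continuous functions of finitely many phases $e^{\ci at}$. We show that all such data can be approximated by triples for which~\eqref{eq_main} is nearly an equality.

\subsection{A realization lemma}

The building block is a pair of matrices that imitates the scalar function $\exp h_u$ along one vector.

\begin{lemma}\label{lem_real}
Let $u$ be almost periodic, $r\in[0,1)$ and $\eta>0$. There exist positive definite matrices $B,C$ and a unit vector $v$ such that
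\begin{align}
\sup_{t\in\R}\Big|\log\big\|v^\dagger B^{1+\ci t}C^{1+\ci t}\big\|-u(t)\Big|\leq\eta\qquad\text{and}\qquad\Big|\ell-\int\di t\,\beta_r(t)u(t)\Big|\leq\eta\,,
\end{align}
where $\ell:=\frac1r\log\|v^\dagger B^rC^r\|$ if $r>0$, and $\ell:=v^\dagger(\log B+\log C)v$ if $r=0$.
\end{lemma}

The proof is given in Appendix~\ref{app_real}.

\subsection{Optimality results and proofs}

\begin{theorem}\label{thm_opt}
Let $0<p<\infty$, $r\in[0,1)$ and $n\geq3$. Let $N(t)>0$, and let $P_t$ be strictly positive probability distributions on a finite set $\cX$, such that $\log N(t)$ and all $\log P_t(x)$ are almost periodic. For every $\eta>0$ there exist positive definite matrices $A_1,\dots,A_n$ and a projective measurement $\{M_x\}$ with
\begin{align}\label{eq_data}
\Big|\log\frac{\norm{G(1+\ci t)}_p}{N(t)}\Big|\leq\eta\,,\qquad\Big|\log\frac{\tr\,M_x\tau_t}{P_t(x)}\Big|\leq\eta\qquad\text{for all } t \text{ and } x\,,
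\end{align}
and
\begin{align}\label{eq_attain}
\log\norm{Y_r}_p\geq\int\di t\,\beta_r(t)\log N(t)-\frac{U_r(P)}{\max\{p,2\}}-\eta\,.
\end{align}
\end{theorem}

\begin{proof}
Padding with identity matrices, we may assume $n=3$. Let $\gamma_x:=\exp\int\di t\,\beta_r(t)\log P_t(x)$ and $\nu:=\int\di t\,\beta_r(t)\log N(t)$. For almost periodic functions $u_x$ specified below and a small $\eta'>0$, Lemma~\ref{lem_real} provides $B_x$, $C_x$, $v_x$ and $\ell_x$. On the direct sum of the underlying spaces, let $M_x$ be the projector onto the summand $x$, and put
\begin{align}
A_1=\Pi+\eps(\id-\Pi)\,,\qquad A_2=\bigoplus_xB_x\,,\qquad A_3=\bigoplus_xC_x\,,
\end{align}
with a projector $\Pi$, also specified below. As $\eps\searrow0$, the matrix $G(1+\ci t)$ converges to $\Pi A_2^{1+\ci t}A_3^{1+\ci t}$ uniformly in $t$. It therefore suffices to verify~\eqref{eq_data} for this limit, and~\eqref{eq_attain} for all $\eps>0$, up to errors that vanish with $\eta'$.

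\emph{Case $p\geq2$.} Define $u_x$ by $e^{pu_x(t)}=N(t)^pP_t(x)$, and let $\Pi=\bigoplus_xv_xv_x^\dagger$. In the limit, $G(1+\ci t)$ is block diagonal with blocks of rank one, so
\begin{align}
\tr\,M_x|G(1+\ci t)|^p=\big\|v_x^\dagger B_x^{1+\ci t}C_x^{1+\ci t}\big\|^p\,.
\end{align}
This gives~\eqref{eq_data}. Next we claim that $\norm{Y_r}_p^p\geq\sum_xe^{p\ell_x}$ for every $\eps>0$. For $r>0$ this holds because the non-zero singular values of $\Pi G(r)=\Pi A_2^rA_3^r$ are the numbers $e^{r\ell_x}$. For $r=0$ it follows from Jensen's inequality, since the $v_x$ are orthonormal and $v_x^\dagger(\log Y_0)v_x=\ell_x$. As $p\ell_x\geq p\nu+\log\gamma_x-p\eta'$, we obtain~\eqref{eq_attain}.

\emph{Case $p<2$.} Let $Q(x)=\gamma_x/\sum_y\gamma_y$ and define $u_x$ by $Q(x)e^{2u_x(t)}=N(t)^2P_t(x)$. Let $\Pi=vv^\dagger$ with $v=\bigoplus_x\sqrt{Q(x)}\,v_x$. In the limit, $G(1+\ci t)$ has rank one, so
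\begin{align}
\norm{G(1+\ci t)}_p^2\,\tr\,M_x\tau_t=Q(x)\big\|v_x^\dagger B_x^{1+\ci t}C_x^{1+\ci t}\big\|^2\,,
\end{align}
which again gives~\eqref{eq_data}. For every $\eps>0$ we have
\begin{align}
\norm{v^\dagger G(r)}^2=\sum_xQ(x)e^{2r\ell_x}\quad\text{if } r>0\,,\qquad v^\dagger(\log Y_0)v=\sum_xQ(x)\ell_x\quad\text{if } r=0\,.
\end{align}
In both cases $\log\norm{Y_r}_p\geq\log\norm{Y_r}_\infty\geq\min_x\ell_x$. By the choice of $Q$, every $u_x$ has mean $\nu-\frac12U_r(P)$ under $\beta_r$, and~\eqref{eq_attain} follows.
\end{proof}

Hence, for $n\geq3$, any upper bound on $\log\norm{Y_r}_p$ that depends only on $\log N$ and $\log P$, and is continuous in the supremum norm, is at least as large as~\eqref{eq_intro}. The two regimes have different extremizers: classical mixtures of the outcomes for $p\geq2$, and coherent superpositions for $p\leq2$. For two matrices not all data can occur, but the prefactor remains optimal.

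\begin{proposition}\label{prop_two}
Let $n=2$, $0<p<\infty$ and $r\in[0,1)$.
\begin{enumerate}[(i)]
\item The constant $1/\max\{p,2\}$ in~\eqref{eq_main} cannot be replaced by a larger one.
\item There is no $c>0$ such that $\delta_{p,r}\geq c\,\chi$ for all $A_1,A_2$, where $\chi$ is either
\begin{align}
\min_\rho\int\di t\,\beta_r(t)D(\rho\|\tau_t)\qquad\text{or}\qquad\min_\rho\int\di t\,\beta_r(t)D(\tau_t\|\rho)\,.
\end{align}
Here $D(\rho\|\sigma)=\tr\,\rho(\log\rho-\log\sigma)$ and the minima are over states.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app_two}.

\section{Equality cases}\label{sec_eq}

Consider finite sequences of Hermitian $d\times d$ matrices. A \emph{move} replaces two adjacent commuting entries $K,K'$ by the single entry $K+K'$, or does the reverse. We call $(H_1,\dots,H_n)$ \emph{reducible} if finitely many moves transform it into a sequence of length one. Moves preserve the product $\prod_k\exp(zH_k)$, so reducible tuples give equality in~\eqref{eq_SBT}. Up to limits there are no other equality cases.

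\begin{theorem}\label{thm_eq}
Let $0<p<\infty$ and $r\in[0,1)$. Let $H_1,\dots,H_n$ be Hermitian, $A_k=\exp(H_k)$ and $H=\sum_kH_k$. The following are equivalent.
\begin{enumerate}[(i)]
\item Equality holds in~\eqref{eq_SBT}, i.e., $\delta_{p,r}=0$.
\item $|G(1+\ci t)|$ does not depend on $t$.
\item $\prod_{k=1}^n\exp(zH_k)=\exp(zH)$ for all $z\in\C$.
\item $(H_1,\dots,H_n)$ is a limit of reducible $n$-tuples.
\end{enumerate}
If all $H_k$ have rational eigenvalues, or if $n\leq3$, these conditions hold if and only if $(H_1,\dots,H_n)$ is itself reducible.
\end{theorem}

We need two algebraic facts. The first is essentially Dietzel's presentation of the pure paraunitary group~\cite{dietzel}. A direct proof is included in Appendix~\ref{app_red}.

\begin{lemma}\label{lem_red}
If all $H_k$ have rational eigenvalues and (iii) holds, then $(H_1,\dots,H_n)$ is reducible.
\end{lemma}

The second uses a cocycle argument familiar from the theory of sufficient subalgebras and quantum Markov chains~\cite{petz,HJPW}.

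\begin{lemma}\label{lem_three}
For $n=3$, condition (iii) holds if and only if
\begin{align}\label{eq_three}
H_1=Z'-X\,,\qquad H_2=X+Z\,,\qquad H_3=X'-Z
\end{align}
for Hermitian matrices such that each of $X,X'$ commutes with each of $Z,Z'$. In this case the triple is reducible.
\end{lemma}

\begin{proof}
Given~\eqref{eq_three}, moves lead to $(Z',-X,X,Z,-Z,X')$, then to $(Z',X')$, and finally to $(Z'+X')$. So the triple is reducible and (iii) holds.

Conversely, assume (iii). Let $\cA$ be the unital $*$-algebra generated by the unitaries
\begin{align}
V_t:=e^{\ci tH_2}e^{\ci tH_3}=e^{-\ci tH_1}e^{\ci tH}\,,\qquad t\in\R\,,
\end{align}
and let $\cA'$ be its commutant. The two expressions for $V_t$ give
\begin{align}
e^{\ci sH_2}V_te^{-\ci sH_2}=V_{s+t}V_s^\dagger=e^{-\ci sH_1}V_te^{\ci sH_1}\,.
\end{align}
Differentiating at $s=0$ shows that $[H_2,\cdot\,]$ maps $\cA$ into itself and that $H_1+H_2\in\cA'$. Derivations of a finite-dimensional C$^*$-algebra are inner, so $H_2=X+Z$ with Hermitian $X\in\cA$ and $Z\in\cA'$. Differentiating $V_t$ at $t=0$ shows that $H_2+H_3\in\cA$. Thus $X':=H_2+H_3-X$ lies in $\cA$ and $Z':=H_1+H_2-Z$ lies in $\cA'$, which is~\eqref{eq_three}.
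\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_eq}]
(i)$\Rightarrow$(ii). By Theorem~\ref{thm_main}, $U_r(P)=0$ for every measurement. By~\eqref{eq_U} and continuity, $P_t$ is then constant in $t$ for every measurement, and hence so is $\tau_t$. Since $\det|G(1+\ci t)|=\prod_k\det A_k$ is also constant, (ii) follows.

(ii)$\Rightarrow$(iii). Let $T:=|G(1+\ci t)|$ and $E(z):=G(z)T^{-z}$. Both $E$ and $E^{-1}$ are holomorphic and bounded on $S$ and unitary on its boundary. By the three lines theorem both are contractions on $S$, so $E$ is unitary on $S$. By the maximum principle $E$ is constant, and $E(0)=\id$. Thus $G(z)=T^z$, and differentiating at zero gives $\log T=H$.

(iii)$\Rightarrow$(i) holds because $Y_r=|G(1+\ci t)|=\exp(H)$, and (iv)$\Rightarrow$(iii) holds because (iii) is a closed condition.

(iii)$\Rightarrow$(iv). Let $\Pi_{k,a}$ be the spectral projector of $H_k$ for the eigenvalue $a$. Then
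\begin{align}
G(z)=\sum_se^{sz}C_s\qquad\text{with}\qquad C_s:=\sum_{a_1+\dots+a_n=s}\Pi_{1,a_1}\cdots\Pi_{n,a_n}\,.
\end{align}
By linear independence of exponentials, the non-zero $C_s$ are the spectral projectors of $H$. Let $\Lambda\subset\R$ be the $\Q$-linear span of the eigenvalues of all $H_k$. For every $\Q$-linear map $\varphi:\Lambda\to\Q$ we obtain
\begin{align}
\prod_{k=1}^n\exp\big(z\varphi(H_k)\big)=\sum_se^{\varphi(s)z}C_s=\exp\big(z\varphi(H)\big)\,.
\end{align}
Differentiating at zero gives $\varphi(H)=\sum_k\varphi(H_k)$. So $(\varphi(H_1),\dots,\varphi(H_n))$ satisfies (iii) and is reducible by Lemma~\ref{lem_red}. Letting $\varphi$ map a basis of $\Lambda$ to increasingly good rational approximations yields (iv).

The last assertion follows from Lemmas~\ref{lem_red} and~\ref{lem_three}, padding with zeros if $n<3$.
\end{proof}

Applying Jensen's inequality to~\eqref{eq_SBT} gives $\norm{Y_r}_p^p\leq\int\di t\,\beta_r(t)\norm{G(1+\ci t)}_p^p$. By (ii), this weaker inequality has the same equality cases. For $r=0$ it is the form considered by Hiai~\cite{hiai24}, and for $r=0$, $n=3$ and $p=2$ it is equivalent to Lieb's triple matrix inequality~\cite[Lemma~3.4]{SBT}. The equality cases of Lieb's inequality are therefore exactly the triples~\eqref{eq_three}.

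\section{An application: entropy inequalities}\label{sec_app}

Let $\cN$ be a trace-preserving completely positive map and $\sigma\geq0$. The \emph{rotated Petz maps} are
\begin{align}
\cR^{[t]}(\cdot):=\sigma^{\frac{1+\ci t}2}\cN^\dagger\Big(\cN(\sigma)^{-\frac{1+\ci t}2}(\cdot)\,\cN(\sigma)^{-\frac{1-\ci t}2}\Big)\sigma^{\frac{1-\ci t}2}\,.
\end{align}
For a state $\rho$ supported within the support of $\sigma$, write $\rho_t:=\cR^{[t]}(\cN(\rho))$ and
\begin{align}
\Delta:=D(\rho\|\sigma)-D\big(\cN(\rho)\|\cN(\sigma)\big)\,.
\end{align}
For a measurement $M$, let $P_{\rho,M}$ be the outcome distribution in the state $\rho$, and let $D_{\mathbb M}(\rho\|\rho'):=\sup_MD(P_{\rho,M}\|P_{\rho',M})$. It is shown in~\cite{SBT} that $\Delta\geq D_{\mathbb M}(\rho\|\int\di t\,\beta_0(t)\rho_t)$. Bounds with the integral outside are known for the fidelity~\cite{JRSWW} and, for the conditional mutual information, for Keyl's rate function~\cite{RAW}. Yang~\cite{yang} expresses $\Delta$, and the gap in the bound of~\cite{SBT}, by exact Poisson integrals. The weights of Section~\ref{sec_method} give the following bound.

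\begin{theorem}\label{thm_rec}
With the notation above,
\begin{align}\label{eq_rec}
\Delta\geq\sup_M\int\di t\,\beta_0(t)\,D\big(P_{\rho,M}\big\|P_{\rho_t,M}\big)\,.
\end{align}
\end{theorem}

\begin{proof}
Restrict the input and output spaces to the supports of $\sigma$ and $\cN(\sigma)$. We may assume $\rho>0$, since otherwise we mix it with $\sigma/\tr\,\sigma$ and use lower semi-continuity and Fatou's lemma. Then $\cN(\rho)>0$, and the states $\rho_t$ are uniformly positive definite.

Fix $M$ and real trigonometric polynomials $u_x$, and take $F$ from Lemma~\ref{lem_F} with $r=0$. Define
\begin{align}
\Gamma(z):=\cN^\dagger\big(\cN(\rho)^{\frac z2}\cN(\sigma)^{-\frac z2}\big)\sigma^{\frac z2}\,,\qquad g(z):=\tr\,\rho^{1-\frac z2}\,\Gamma(z)F(z)\,.
\end{align}
The function $g$ is entire and bounded on $S$. The map $\cN^\dagger$ is unital and completely positive, hence contractive, so $|g(\ci t)|\leq1$. Its Schwarz inequality gives $\Gamma(1+\ci t)^\dagger\Gamma(1+\ci t)\leq\rho_{-t}$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem_F},
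\begin{align}
|g(1+\ci t)|^2\leq\norm{\Gamma(1+\ci t)F(1+\ci t)}_2^2\leq\sum_xe^{2u_x(t)}P_{\rho_{-t},M}(x)\,.
\end{align}
Moreover, $g(0)=1$, and~\eqref{eq_hprop} gives $g'(0)=-\frac12\Delta+\sum_xP_{\rho,M}(x)\int\di t\,\beta_0(t)u_x(t)$. Dividing~\eqref{eq_hirschman} by $r$ and letting $r\searrow0$, we find
\begin{align}
\Delta\geq\int\di t\,\beta_0(t)\Big(2\sum_xP_{\rho,M}(x)u_x(t)-\log\sum_xe^{2u_x(t)}P_{\rho_{-t},M}(x)\Big)\,.
\end{align}
By dominated convergence this extends to bounded continuous $u_x$. Choosing $e^{2u_x(t)}=P_{\rho,M}(x)/P_{\rho_{-t},M}(x)$ and using that $\beta_0$ is even proves~\eqref{eq_rec}.
\end{proof}

By convexity of the relative entropy,~\eqref{eq_rec} implies the bound of~\cite{SBT}. It can be strictly stronger. In an example from~\cite[Appendix~C]{RAW} one has $\rho_t=q(t)\rho+(1-q(t))\rho'$, with $\rho'$ orthogonal to $\rho$ and $q$ non-constant. There~\eqref{eq_rec} gives $-\int\di t\,\beta_0(t)\log q(t)$ instead of $-\log\int\di t\,\beta_0(t)q(t)$.

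The supremum in~\eqref{eq_rec} cannot be moved inside the integral. Indeed, take two qubits, $\cN=\tr_B$, $\sigma=\mathrm{diag}(1,2,2,1)$, and let $\rho$ be the pure state $\frac1{\sqrt2}(\ket{00}+\ket{10})$. The support of $\rho_t$ is spanned by $\ket{00}+2^{(1+\ci t)/2}\ket{10}$ and $2^{(1+\ci t)/2}\ket{01}+\ket{11}$. Thus $D_{\mathbb M}(\rho\|\rho_t)=\infty$ for all $t$, whereas $\Delta$ is finite.

\section{Discussion}

We have lowered the multivariate GT and ALT bounds by a remainder with optimal prefactor, and we have shown that for three or more matrices the result exhausts the information contained in the norms and the statistics of one measurement. Optimality is necessarily relative to such a choice of data. The full matrix function $t\mapsto|G(1+\ci t)|$ determines $Y_r$ exactly, by the uniqueness of matrix outer factors~\cite{WM}. It would be interesting to find the best remainder that depends only on the distribution of the random state $\tau_t$. Proposition~\ref{prop_two} excludes the two most obvious candidates.

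Theorem~\ref{thm_main} gives no remainder for the operator norm, and Theorem~\ref{thm_eq} does not cover that norm. We also do not know whether the limit in Theorem~\ref{thm_eq}~(iv) is needed when $n\geq4$ and the eigenvalues are incommensurable.

\appendix

\section{Uniqueness of the probability distribution}\label{app_unique}

Numerical examples in~\cite[Appendix~A]{SBT} suggest that there is little freedom in the choice of $\beta_0$. In fact there is none, even in the weaker form without logarithms and with a separate rotation parameter for each matrix. Rotations of $A_1$ and $A_n$ do not affect the norm and are omitted.

\begin{theorem}\label{thm_unique}
Let $n\geq3$, $0<p<\infty$, $r\in[0,1)$, and let $\mu$ be a probability measure on $\R^{n-2}$. Then
\begin{align}\label{eq_mu}
\norm{Y_r}_p^p\leq\int\mu(\di t_2\cdots\di t_{n-1})\,\big\|A_1A_2^{1+\ci t_2}\cdots A_{n-1}^{1+\ci t_{n-1}}A_n\big\|_p^p
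\end{align}
holds for all positive definite $2\times2$ matrices if and only if $\mu$ is the law of $(t,\dots,t)$ with $t$ distributed according to $\beta_r$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm_main} and Jensen's inequality. For necessity, let $K=\mathrm{diag}(1,0)$, $E=\sigma_X$ and $E(w):=e^{wK}Ee^{-wK}$. Fix real $a_2,\dots,a_{n-1}$ with sum $a\neq0$. Let $A_1$ be arbitrary and put
\begin{align}
A_k=e^{a_kK}\quad(2\leq k\leq n-1)\,,\qquad A_n=e^{\ci\eps E}e^{-aK}e^{-\ci\eps E}\,.
\end{align}
Write $\theta=\sum_ka_kt_k$. Up to unitary factors on the right, the product in~\eqref{eq_mu} equals $A_1\exp(\ci\eps E(a+\ci\theta))$, and $G(r)$ equals $A_1^r\exp(\ci\eps E(ra))$. At $\eps=0$ both sides of~\eqref{eq_mu} equal $\tr\,A_1^p$, so their derivatives at $\eps=0$ must agree. We may differentiate under the integral, as the integrand is smooth in $(\eps,\theta)$ and periodic in $\theta$.

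For $A>0$ and $q>0$, the derivative of $\tr|Ae^{\ci\eps L}|^q$ at zero is $-q\im\tr\,A^qL$. With $\zeta:=(A_1^p)_{21}$ we have $\tr\,A_1^pE(w)=\zeta e^w+\bar\zeta e^{-w}$. For $r>0$ we therefore obtain
\begin{align}
\frac{\sinh(ra)}r\,\im\zeta=\sinh(a)\,\im\Big(\zeta\int\di\mu\,e^{\ci\theta}\Big)\,.
\end{align}
For $r=0$ we have $\log Y_0=\log A_1+\ci\eps a[K,E]+O(\eps^2)$, which gives the same relation with $a\im\zeta$ on the left. Since $\zeta\in\C$ is arbitrary, comparison with~\eqref{eq_FT} shows that $\mu$ has the characteristic function of $(t,\dots,t)$ wherever $a\neq0$, and by continuity everywhere.
\end{proof}

\section{Proof of Lemma~\ref{lem_real}}\label{app_real}

We may assume that $u(t)=\sum_ac_ae^{\ci at}$ is a trigonometric polynomial. Take a space with an orthonormal basis consisting of $e_0$ and one vector $e_a$ for each positive frequency $a$ of $u$. Let $d_0$ be its dimension and $v_0$ the normalized sum of the basis vectors. Define the Hermitian matrices
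\begin{align}
K:=\sum_{a>0}a\,e_ae_a^\dagger\,,\qquad E:=\sum_{a>0}\frac{\ci d_0}{\sinh a}\big(c_a\,e_0e_a^\dagger-\bar c_a\,e_ae_0^\dagger\big)\,.
\end{align}
The function $E(z):=e^{-zK}Ee^{zK}$ is bounded on $S$, and by~\eqref{eq_h},
\begin{align}\label{eq_Ez}
-\ci\,v_0^\dagger E(z)v_0=h_u(z)-c_0z\,.
\end{align}
For a positive integer $m$ let $B_0:=e^{\ci E/m}e^{-K}e^{-\ci E/m}$ and $C_0:=e^K$. Then, uniformly on $S$,
\begin{align}
B_0^zC_0^z=e^{\ci E/m}e^{-\ci E(z)/m}=\id+\frac\ci m\big(E-E(z)\big)+O(m^{-2})\,.
\end{align}
Since $v_0^\dagger Ev_0$ is real, it follows that
\begin{align}
\log\big\|v_0^\dagger B_0^zC_0^z\big\|=\frac1m\re\big(h_u(z)-c_0z\big)+O(m^{-2})\,.
\end{align}
Similarly, $\log B_0+\log C_0=-\frac\ci m[E,K]+O(m^{-2})$. As $E'(0)=[E,K]$, Equation~\eqref{eq_Ez} shows that the expectation of this matrix in $v_0$ is $\frac1m(h_u'(0)-c_0)+O(m^{-2})$.

Now put $B:=e^{c_0}B_0^{\otimes m}$, $C:=C_0^{\otimes m}$ and $v:=v_0^{\otimes m}$. As $m\to\infty$, we have $\log\|v^\dagger B^zC^z\|\to\re h_u(z)$ uniformly on $S$, and $v^\dagger(\log B+\log C)v\to h_u'(0)$. The lemma follows from~\eqref{eq_hprop}.\qed

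\section{Proof of Proposition~\ref{prop_two}}\label{app_two}

Fix $\kappa\in(0,1)$. By the Riemann-Lebesgue lemma, $\int\di t\,\beta_r(t)f(bt)$ tends to the mean of $f$ as $b\to\infty$, for every continuous periodic function $f$.

\emph{First example.} Let $b>0$, $A_2=\mathrm{diag}(1,e^b)$ and $A_1=vv^\dagger+\eps(\id-vv^\dagger)$, where $v$ is the unit vector proportional to $(1,\kappa e^{-b})$. Since $\|v^\dagger G(r)\|=\|v^\dagger A_2^r\|\geq1$ and $v^\dagger(\log Y_0)v\geq0$, we have $\norm{Y_r}_p\geq1$. As $\eps\searrow0$, uniformly in $t$, the state $\tau_t$ tends to the pure state proportional to $(1,\kappa e^{-\ci bt})$, and $\norm{G(1+\ci t)}_p$ tends to a constant not exceeding $\sqrt{1+\kappa^2}$. In this limit
\begin{align}\label{eq_ex1}
\delta_{p,r}\leq\tfrac12\log(1+\kappa^2)\,.
\end{align}
Measuring $\sigma_X$ gives $P_t(\pm)=|1\pm\kappa e^{\ci bt}|^2/(2+2\kappa^2)$. The function $\theta\mapsto\log|1\pm\kappa e^{\ci\theta}|$ has mean zero, so $U_r(P)\to\log(1+\kappa^2)$ as $b\to\infty$. This proves (i) for $p\leq2$.

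The same example proves (ii) for all $p$. The limiting pure states are not all equal, so by compactness and lower semi-continuity the first quantity in (ii) diverges as $\eps\searrow0$. The second one is the entropy of $\int\di t\,\beta_r(t)\tau_t$ minus the average entropy of $\tau_t$. As $\eps\searrow0$ and then $b\to\infty$, it tends to the binary entropy of $\kappa^2/(1+\kappa^2)$. The ratio of this number to the right-hand side of~\eqref{eq_ex1} diverges as $\kappa\searrow0$.

\emph{Second example.} Let $d\geq3$, let $Z$ be the cyclic shift on $\C^d$, and put
\begin{align}
T=\id+\tfrac\kappa2(Z+Z^\dagger)\,,\qquad A_2=\mathrm{diag}\big(1,e^b,\dots,e^{(d-1)b}\big)\,,\qquad A_1=\big(A_2^{-1}T^{2/p}A_2^{-1}\big)^{1/2}\,.
\end{align}
Then $|G(1+\ci t)|^p=A_2^{-\ci t}TA_2^{\ci t}$ has trace $d$, and $\det Y_r^p=\det T$. The inequality of arithmetic and geometric means gives $\tr\,Y_r^p\geq d\,(\det T)^{1/d}$. With $\theta_j=2\pi j/d$ this means
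\begin{align}\label{eq_ex2}
p\,\delta_{p,r}\leq-\frac1d\sum_{j=0}^{d-1}\log(1+\kappa\cos\theta_j)\,.
\end{align}
Measure in the Fourier basis $d^{-1/2}(e^{\ci k\theta_j})_{k=0}^{d-1}$. Conjugation by $A_2^{\ci t}$ multiplies all but one of the non-zero entries of $Z$ by the same phase, so that
\begin{align}
d\,P_t(j)=1+\kappa\cos(\theta_j+bt)+O(1/d)
\end{align}
uniformly in $b$, $t$ and $j$. Let $b\to\infty$ and then $d\to\infty$. Both $U_r(P)$ and the right-hand side of~\eqref{eq_ex2} tend to $-\frac1{2\pi}\int_0^{2\pi}\di\theta\,\log(1+\kappa\cos\theta)>0$. This proves (i) for $p\geq2$.\qed

\section{Proof of Lemma~\ref{lem_red}}\label{app_red}

After rescaling, all $H_k$ have integer eigenvalues. So does $H$, because $\exp(2\pi\ci H)=G(2\pi\ci)=\id$. Choose an integer $c$ with $H_k+c\,\id\geq0$ for all $k$. A positive semi-definite matrix with integer eigenvalues is a sum of commuting projectors. Multiples of $\id$ can be split off and moved to the front, and zeros can be appended. Hence moves transform
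\begin{align}
(H_1,\dots,H_n)\ \text{ into }\ (-nc\,\id,P_1,\dots,P_m)\,,\qquad(H)\ \text{ into }\ (-nc\,\id,Q_1,\dots,Q_m)\,,
\end{align}
with projectors $P_j$ and $Q_j$. Writing $P^\perp=\id-P$ and $w=e^z$, condition (iii) becomes the polynomial identity
\begin{align}\label{eq_poly}
\prod_{j=1}^m\big(P_j^\perp+wP_j\big)=\prod_{j=1}^m\big(Q_j^\perp+wQ_j\big)\,.
\end{align}

Let $R$ be the projector onto $\ker P_j\cap\ran P_{j+1}$. Two moves replace the pair $(P_j,P_{j+1})$ by the pair of projectors $(P_j+R,P_{j+1}-R)$. If $R\neq0$, this lowers the non-negative integer $\sum_jj\,\tr\,P_j$. After finitely many steps we therefore have $\ker P_j\cap\ran P_{j+1}=\{0\}$ for all $j$, and likewise for the $Q_j$.

Now $P_{j+1}^\perp$ is injective on the range of $P_j^\perp$. The kernel of $P_m^\perp\cdots P_1^\perp$ is thus exactly $\ran P_1$. This matrix is the adjoint of the constant coefficient in~\eqref{eq_poly}, so $P_1=Q_1$. Cancelling the first factor and repeating the argument gives $P_j=Q_j$ for all $j$. Since moves are reversible, $(H_1,\dots,H_n)$ can be transformed into $(H)$.\qed

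\end{document}
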